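\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,mathtools,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\vep}{\varepsilon}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
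\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Gross--Prasad periods for arbitrary smooth representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field and $A$ a reduced $F$-algebra of dimension 3. We determine the $\GL_2(F)$-invariant periods of every smooth representation of $\GL_2(A)$. On each Bernstein component, taking coinvariants amounts to tensoring with an explicit ideal. This ideal is the product of two factors: one is read off from $\vep$-factors, and the other defines a reduced subvariety of codimension two. The result extends theorems of Prasad for irreducible representations, and of Harris--Scholl and Loeffler for representations of Whittaker type. The characteristic of $F$ is arbitrary, and $A$ may be inseparable.
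\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field and $A$ a cubic algebra over $F$. Restriction from $\GL_2(A)$ to $\GL_2(F)$ is the model for the branching problems of Gross and Prasad \cite{GP92}. For $F$ of characteristic 0 and $A$ \'etale, an irreducible generic representation of $\GL_2(A)$ has at most one $\GL_2(F)$-invariant functional, or \emph{period}, up to scalars, and an $\vep$-factor decides whether it has one \cite{Pra90,Pra92,Pra07,PSP08}. Harris--Scholl \cite{HS01} and Loeffler \cite{Loe21} proved the same rule for representations of Whittaker type, in which each tensor factor may also be a principal series with a one-dimensional quotient.

For other reducible representations the rule fails. For example, $C^\infty(\PP^1(F))$ has the same constituents as a representation of Whittaker type, but it carries three independent invariant trilinear forms. The constituents of a representation determine only an Euler characteristic \cite{Pra18,CF23}. The number of periods depends on how the constituents are glued together.

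In this paper we compute the periods of all smooth representations, with no finiteness hypothesis. Each Bernstein component is equivalent to a category of equivariant modules over the coordinate ring of a torus. We show that, under this equivalence, the functor of coinvariants is the tensor product with an ideal $\fa_\cY\fa_\cZ$. The subvariety $\cY$ is a divisor, or the whole torus, and is determined by $\vep$-factors. The subvariety $\cZ$ is reduced of codimension two, and it accounts for all the periods which the Euler characteristic does not see.

We also remove the hypotheses on $F$ and $A$: the characteristic is arbitrary, and $A$ need only be a product of fields. For inseparable $A$, a symmetric square or cube takes the place of the Asai representation.

The proof starts from the fact that the homology of $\PGL_2(F)$ can be computed at a finite level, independent of $F$ and $A$. This shows that the module of periods is finitely generated of projective dimension at most one. Commutative algebra then reduces its determination to calculations with representations of length at most two.

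As an application, we give closed formulae for the number of invariant trilinear forms on three indecomposable representations of $\GL_2(F)$ with central characters, of any finite lengths.

\section{Statements}

Let $\cO$ be the ring of integers of $F$, let $\varpi$ be a uniformiser, and let $k$ be the residue field, of order $q$. Let $A=\prod E_i$ be a product of field extensions of $F$ of total degree 3, not necessarily separable, and let $D$ be the quaternion division algebra over $F$. We put
\[ G=\GL_2(A)/F^\times,\qquad H=\PGL_2(F),\qquad G'=(D\otimes_FA)^\times/F^\times,\qquad H'=D^\times/F^\times. \]
Representations are smooth and complex. Nothing is lost by dividing by $F^\times$, since every period factors through the $F^\times$-coinvariants.

We write $H_i(\Pi)$ for the smooth homology $H_i(H,\Pi)$, and $h_i(\Pi)$ for its dimension. The dual of $H_i(\Pi)$ is $\Ext^i_H(\Pi,\triv)$. In particular $\Hom_H(\Pi,\triv)$ is the dual of $H_0(\Pi)$. A \emph{twist} of a representation of $G$ is its tensor product with $\chi\circ\det$, for a character $\chi$ of $A^\times/F^\times$. Twisting does not change the restriction to $H$.

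\subsection{Epsilon-factors}

For a local field $E$, let $I_E(\alpha,\beta)$ be the normalised principal series of $\GL_2(E)$. Put $\Sigma_E=I_E(|\cdot|^{1/2},|\cdot|^{-1/2})$. It has the Steinberg representation $\St_E$ as a subrepresentation, with quotient $\triv$. We drop the subscript when $E=F$.

A \emph{parameter} is a tuple $\rho=(\rho_i)$ of two-dimensional Frobenius-semisimple Weil--Deligne representations of the $E_i$, such that the character $\prod\det\rho_i$ of $A^\times$ is trivial on $F^\times$. It determines a representation $\Pi_\rho$ of $G$, said to be of \emph{Whittaker type}: we apply the local Langlands correspondence to each $\rho_i$, and replace each one-dimensional factor $\chi$ by $\chi\otimes\Sigma_{E_i}$. The classes $[\Pi_\rho]$ form a basis of the Grothendieck group of finite-length representations. Let $\Pi'_\rho$ be the Jacquet--Langlands transfer of $\Pi_\rho$ to $G'$, or 0 if there is none.

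We use Langlands' normalisation of $\vep$-factors. If $A$ is separable, put
\[ \sgn(\rho)=\vep(\As(\rho))\,\omega_A(-1). \]
Here $\As(\rho)$ is the 8-dimensional tensor induction of $\rho$, and $\omega_A$ is the determinant of the permutation representation attached to $A$.

If $A$ is inseparable, it has a factor $E_1=F^{1/p}$, where $p\in\{2,3\}$ is the characteristic. The Weil groups of $E_1$ and $F$ are then canonically the same, and we put
\[ \sgn(\rho)=\begin{cases}\vep(\Sym^2\rho_1\otimes\rho_2)&\text{if }A=F^{1/2}\times F,\\ \vep(\Sym^3\rho_1)&\text{if }A=F^{1/3}.\end{cases} \]
All these representations are symplectic. So $\sgn(\rho)=\pm1$, independently of the additive character.

\subsection{Bernstein components}\label{sect:components}

Each Bernstein component of $\GL_2(E)$ is equivalent to the category of modules over $\CC[\cX_E]\rtimes W_E$, for a torus $\cX_E$ and a group $W_E$ of order at most 2 \cite{Ber84,BK99}. There are three kinds.
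\begin{enumerate}[(a)]
\item For a supercuspidal component, $\cX_E\cong\CC^\times$ is the set of its irreducible objects, and $W_E=1$. The components of the unit group of a quaternion division algebra have the same form.
\item For the component of $I_E(\alpha,\beta)$ with $\alpha/\beta$ ramified, $\cX_E\cong(\CC^\times)^2$ is again the set of irreducible objects, and $W_E=1$.
\item Every other component is obtained from the Iwahori component by tensoring with a character, which we fix. Let $e$ be the idempotent of $\GL_2(\cO_E)$. The Iwahori--Hecke algebra is generated by $s=1-2e$ and the invertible element $w=\left(\begin{smallmatrix}0&1\\ \varpi_E&0\end{smallmatrix}\right)$, with relations $s^2=1$ and $sw^2=w^2s$. Putting $z=-sw$ and $z'=-ws$ identifies it with $\CC[z^{\pm1},z'^{\pm1}]\rtimes\langle s\rangle$, where $s$ exchanges $z$ and $z'$.
\end{enumerate}
In case (c), the reducible principal series lie over the divisor $z=z'$. The representations $\St_E$ and $\triv$ lie over $z=z'=1$, with $s=1$ and $s=-1$ respectively. The coordinates $z,z'$ are not the Satake parameters.

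A component of $\GL_2(A)$ is therefore described by the torus $\prod\cX_{E_i}$ and the group $W=\prod W_{E_i}$. Suppose that $\cO^\times$ acts trivially on it. The central element $\varpi$ acts by a multiple of a non-constant monomial, in which each factor of type (c) appears only through $zz'$. So the subscheme $\varpi=1$ is smooth, each of its connected components $\cX$ is stable under $W$, and $\cX/W$ is the product of an affine space and a torus.

Thus the category of representations of $G$ is a product of subcategories, which we call its \emph{components}. Each comes with an equivalence
\[ \Pi\longmapsto M(\Pi) \]
to the category of $W$-equivariant modules over $R=\CC[\cX]$. The same holds for $G'$.

The points of $\cX/W$ are the cuspidal supports. The irreducible representations lying over $x\in\cX$ correspond to the characters of the stabiliser $W_x$. The trivial character gives the \emph{generic} one, whose $\GL_2$-factors are all infinite-dimensional. We write $\sgn(x)$ for the sign of its parameter.

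\subsection{Statement of the theorem}

\begin{definition}
An irreducible representation of $G$ is \emph{exceptional} if, up to twisting and permuting the factors, it is one of the following:
\begin{itemize}
\item for $A=F^3$: $\triv\boxtimes\triv\boxtimes\St$, or $\triv\boxtimes\pi\boxtimes\pi^\vee$ with $\pi$ an irreducible principal series;
\item for $A=E\times F$ with $E$ a field: $\triv\boxtimes\St$, or $I_E(\alpha,\beta)\boxtimes\triv$ with $\alpha\ne\beta$ characters of $E^\times/F^\times$.
\end{itemize}
If $A$ is a field, there are no exceptional representations.
\end{definition}

For a component of $G$, we define two subsets of $\cX$.
\begin{itemize}
\item $\cY$ is the union of the irreducible components of codimension $\le1$ of the Zariski closure of $\{x:\sgn(x)=-1\}$.
\item $\cZ$ is the set of points over which there lies an exceptional representation. It is closed of pure codimension 2, or empty.
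\end{itemize}
For a component of $G'$, we define $\cY'$ in the same way as $\cY$, using the sign $+1$. Let $\fa_\cY$, $\fa_\cZ$ and $\fa_{\cY'}$ be the radical ideals of these sets. (So $\fa_\cY=0$ if $\cY=\cX$.)

\begin{mainthm}
Let $F$ be any nonarchimedean local field, and $A$ any product of field extensions of $F$ of total degree 3.
\begin{enumerate}[(i)]
\item On each component of $G$, and each component of $G'$, there are isomorphisms
\[ H_i(H,\Pi)\cong\Tor_i^R\big(\fa_\cY\fa_\cZ,M(\Pi)\big)^W,\qquad H_i(H',\Pi')\cong\Tor_i^R\big(\fa_{\cY'},M(\Pi')\big)^W \]
for all $i\ge0$, natural in the smooth representations $\Pi$ and $\Pi'$. In particular,
\[ \Hom_H(\Pi,\triv)\cong\Hom_W\big(\fa_\cY\fa_\cZ\otimes_RM(\Pi),\ \CC\big). \]
\item If $\Pi$ has finite length and $[\Pi]=\sum n_\rho[\Pi_\rho]$, then
\[ \dim\Hom_H(\Pi,\triv)=\sum_{\sgn(\rho)=1}n_\rho+h_1(\Pi), \]
and $h_1(\Pi)=0$ if $\Pi$ is of Whittaker type. If $\Pi'$ has finite length and $[\Pi']=\sum n_\rho[\Pi'_\rho]$, then $\dim\Hom_{H'}(\Pi',\triv)=\sum_{\sgn(\rho)=-1}n_\rho$.
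\end{enumerate}
\end{mainthm}

The term $h_1(\Pi)$ in (ii) is given by (i), and we evaluate it in \S\ref{sect:application}.

\begin{remark}
Since $H_0(\Pi)=C_c^\infty(H\backslash G)\otimes_G\Pi$, part (i) determines the representation $C_c^\infty(H\backslash G)$ up to isomorphism. It is projective exactly on the components for which $\cZ$ is empty.
\end{remark}

\subsection{Relation to results of Loeffler and Cai--Fan}

The main theorem of \cite{Loe21} is the case of (ii) in which $F$ has characteristic 0, $\Pi=\Pi_\rho$ and $\Pi'=\Pi'_\rho$. We use that theorem as an input and do not reprove it. Analogues for standard modules of larger groups are due to M\oe glin--Waldspurger \cite{MW12} and Chan \cite{Cha21}.

The homological approach to branching laws is due to Prasad \cite{Pra18}; see also \cite{AS20}. In characteristic 0, Cai and Fan \cite{CF23}, extending \cite{NP20}, computed $h_1(\Pi)$ for irreducible $\Pi$, and the difference $h_0(\Pi)-h_1(\Pi)$ for $\Pi$ of finite length. The list of exceptional representations is theirs; we rederive it in a way that covers all $F$ and $A$. These results do not determine $h_0(\Pi)$ for a general reducible $\Pi$. For that one needs the functor itself, which is what part (i) provides.

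The argument of \S\ref{sect:level} is in the spirit of the coefficient systems of Schneider--Stuhler \cite{SS97} and the minimal $K$-types of Moy--Prasad \cite{MP94}. Close local fields, which we use in \S\ref{sect:whittaker}, were applied to multiplicities of spherical pairs by Aizenbud--Avni--Gourevitch \cite{AAG12}.

\section{Reduction to finite level}\label{sect:level}

Let $K=\GL_2(\cO)$, let $\Iw\subset K$ be the subgroup of matrices which are upper triangular modulo $\varpi$, and let $w=\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$. We write $e_J$ for averaging over a compact group $J$. For a representation $V$ of $H$, put
\[ C_1(V)=\{v\in V^{\Iw}:wv=-v\},\qquad C_0(V)=V^K. \]
The chain complex of the Bruhat--Tits tree is a projective resolution of $\triv$. So $H_*(V)$ is the homology of $e_K:C_1(V)\to C_0(V)$. Thus $H_i=0$ for $i\ge2$, and $H_1$ is left exact. Since $\St^{\Iw}$ is the one-dimensional Hecke module on which $e_K=0$ and $w=-1$, we have
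\begin{equation}\label{eq:steinberg}
H_1(V)=\Hom_H(\St,V).
\end{equation}

Let $\cO_A=\prod\cO_{E_i}$, and put $U_n=1+\varpi^n\Mat_2(\cO_A)$ for $n\ge1$.

\begin{theorem}\label{thm:level}
Let $\Pi$ be a representation of $G$ generated by $\Pi^{U_n}$. Then $H_*(\Pi)$ is computed by the subcomplex
\[ e_K:C_1(\Pi)\cap\Pi^{U_n}\longrightarrow C_0(\Pi)\cap\Pi^{U_n}. \]
\end{theorem}

Put $\bar A=\cO_A/\varpi\cO_A$, a $k$-algebra of dimension 3. Fix an additive character $\psi$ of $A$ for which $\cO_A$ is self-dual. Then $\bar\psi(x)=\psi(x/\varpi)$ is a character of $\bar A$ which is non-trivial on every non-zero ideal. We write $L^\perp$ for the dual of a lattice $L$ under the pairing $\psi(\tr XY)$.

\begin{proof}
The hypothesis remains true when $n$ is increased, and the full complex is the union of these subcomplexes. So it suffices to show that the quotient of the subcomplex of level $n+1$ by that of level $n$ is acyclic.

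Since $\Pi$ is spanned by vectors fixed by conjugates of $U_n$, we have:
\begin{itemize}
\item[$(*)$] a character of a compact open subgroup $J$ which occurs in $\Pi$ is trivial on $J\cap gU_ng^{-1}$ for some $g$.
\end{itemize}
Let $\fA=\left(\begin{smallmatrix}\cO_A&\cO_A\\ \varpi\cO_A&\cO_A\end{smallmatrix}\right)$ and $J_r=1+w^r\fA$. The groups $U_n$ and $wU_nw^{-1}$ generate $J_{2n-1}$ and intersect in $J_{2n}$. Put
\[ V=\Pi^{U_n}\ \subset\ V^\flat=\Pi^{J_{2n}}\ \subset\ V^+=\Pi^{U_{n+1}}. \]

\emph{Step 1: the vertex.} The characters of $U_n/U_{n+1}$ are $\xi_X(1+\varpi^nY)=\bar\psi(\tr XY)$, for $X\in\Mat_2(\bar A)$. Suppose that $\xi_X$ occurs in $\Pi$. By $(*)$ and the Cartan decomposition, $\xi_X$ is trivial on a $\GL_2(\cO_A)$-conjugate of the upper triangular subgroup of $U_n$. Hence
\[ X=c\,N(a,b),\qquad N(a,b)=\begin{pmatrix}-ab&a^2\\-b^2&ab\end{pmatrix},\qquad a,b,c\in\bar A. \]
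Suppose also that $\xi_X$ is trivial on $K\cap U_n$. Then $ka+kb$ is isotropic for the pairing $\bar\psi(cxy)$. This pairing is perfect on $\bar A/\Ann(c)$, which has order at most $q^3$. So the image of $ka+kb$ in $\bar A/\Ann(c)$ has dimension at most 1. Therefore $X\in\bar A\cdot N(a_0,b_0)$ for some $(a_0:b_0)\in\PP^1(k)$, and this point is unique if $X\ne0$.

The characters belonging to the point $(1:0)$ are those trivial on $J_{2n}$. It follows that $(V^+/V)^{K\cap U_n}$ is induced, as a representation of $K$, from the representation $(V^\flat/V)^{K\cap U_n}$ of $\Iw$. Hence
\begin{equation}\label{eq:vertex}
e_K:(V^\flat/V)^{\Iw}\xrightarrow{\ \sim\ }(V^+/V)^K.
\end{equation}
If such a character $\xi_X$ is moreover trivial on $J_{2n+1}$, then $X_{21}=0$, so $X=0$ or $b_0=0$. Hence
\begin{equation}\label{eq:half}
\Pi^{J_{2n+1}}\cap\Pi^{\Iw}\subset V^\flat.
\end{equation}

\emph{Step 2: the edge.} We have $J_{2n-1}=1+\varpi^nw^{-1}\fA$ and $w^{-1}\fA=\fA^\perp$. So the characters of $J_{2n-1}/J_{2n}$ are $\xi(1+\varpi^nY)=\psi(\tr XY)$, for $X\in w^{-1}\fA/\fA$. Explicitly,
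\[ \xi(1+\varpi^nY)=\bar\psi(bY_{21}+c\,\varpi Y_{12}), \]
where $b,c\in\bar A$ are the classes of $\varpi X_{12}$ and $X_{21}$.

Suppose that $\xi$ occurs in $\Pi$. By $(*)$, there is a conjugate $\fM$ of $\Mat_2(\cO_A)$ such that $X\in(w^{-1}\fA\cap\fM)^\perp=\fA+\fM$. We may therefore choose $X$ in $\fM$. Then $\det X\in\cO_A$, which gives $bc=0$. So $\dim b\bar A+\dim c\bar A\le3$, and either $b\bar A=bk$ or $c\bar A=ck$.

If $\xi$ is also trivial on $\Iw\cap J_{2n-1}$, then $\bar\psi$ is trivial on both $bk$ and $ck$. So $b=0$ or $c=0$; that is, $\xi$ is trivial on $U_n$ or on $wU_nw^{-1}$. Decomposing a vector into eigenvectors and averaging over $\Iw$, we obtain
\begin{equation}\label{eq:edge}
(V^\flat)^{\Iw}=V^{\Iw}+wV^{\Iw}.
\end{equation}

\emph{Step 3: conclusion.} A vector in $C_1(\Pi)\cap V^+$ is fixed by $U_{n+1}$ and $wU_{n+1}w^{-1}$, so it lies in $V^\flat$ by \eqref{eq:half}. The resulting map $C_1(\Pi)\cap V^+\to(V^\flat/V)^{\Iw}$ has kernel $C_1(\Pi)\cap V$. It is surjective by \eqref{eq:edge}, because for $v\in V^{\Iw}$ it sends $wv-v$ to the class of $wv$. Combining this with \eqref{eq:vertex}, we see that the differential of the quotient complex is bijective.
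\end{proof}

There is a similar statement for the compact group $H'$. Let $\varpi_D$ be a uniformiser of $D$ with square $\varpi$. Put $\fA'=\cO_D\otimes_\cO\cO_A$ and $J'_r=1+\varpi_D^r\fA'$ for $r\ge1$.

\begin{proposition}\label{prop:levelD}
If a representation $\Pi'$ of $G'$ is generated by its $J'_r$-fixed vectors, then every $H'$-fixed vector of $\Pi'$ is fixed by $J'_r$.
\end{proposition}

\begin{proof}
Let $m\ge r$. By descending induction, it suffices to show that a character $\xi$ of $J'_m/J'_{m+1}$ which occurs in $\Pi'$, and is trivial on $D^\times\cap J'_m$, is trivial.

For the reduced trace we have $\fA'^\perp=\varpi_D^{-1}\fA'$. So $\xi(1+Y)=\psi(\tr XY)$ with $X\in\varpi_D^{-m-2}\fA'$. As in Step 2, we may choose $X$ in a conjugate of $\varpi_D^{-m-1}\fA'$. Then the reduced norm of $X\varpi_D^{m+2}\in\fA'$ is divisible by $\varpi$.

Let $k_2$ be the residue field of $D$, and let $b$ be the image of $X\varpi_D^{m+2}$ in $\fA'/\varpi_D\fA'=k_2\otimes_k\bar A$. We have shown that $b\bar b=0$, where the bar is the conjugation of $k_2/k$. The ideals generated by $b$ and $\bar b$ have the same dimension over $k_2$, and the two dimensions add up to at most 3. So the ideal generated by $b$ is $bk_2$. Now $\xi(1+\varpi_D^my)=\bar\psi(\tr_{k_2/k}(by))$, and this is trivial for $y\in\cO_D$. Hence it is trivial for all $y\in\fA'$.
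\end{proof}

\section{Representations of Whittaker type}\label{sect:whittaker}

\begin{theorem}\label{thm:whittaker}
For every parameter $\rho$ we have
\[ h_1(\Pi_\rho)=0,\qquad h_0(\Pi_\rho)=\frac{1+\sgn(\rho)}2,\qquad \dim\Hom_{H'}(\Pi'_\rho,\triv)=\frac{1-\sgn(\rho)}2. \]
\end{theorem}

This implies part (ii) of the Main Theorem. Indeed, all the dimensions there are finite by \S\ref{sect:level}, and both $h_0-h_1$ and $\dim\Hom_{H'}(-,\triv)$ are additive in exact sequences.

\subsection{Vanishing of homology}

Let $T\subset B$ be the diagonal torus and the upper triangular subgroup of $H$, and let $\delta_B(\diag(a,1))=|a|$. For unnormalised induction from a closed subgroup $Q$, Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
H_1(\cInd_Q^HV)=\begin{cases}0&\text{if $Q$ is compact},\\ V^T&\text{if }Q=T,\\ \Hom_T(\delta_B,V)&\text{if $Q=B$ acts through $T$}.\end{cases}
\end{equation}
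In the first case we also have $H_0(\cInd_Q^HV)=V^Q$.

\begin{proof}[Proof that $h_1(\Pi_\rho)=0$]
Suppose first that some factor of $\Pi_\rho$ is supercuspidal. This factor is projective among representations with its central character. So it is a summand of a representation compactly induced from an open subgroup which is compact modulo the centre. By Mackey theory, $\Pi_\rho|_H$ is a summand of a direct sum of representations compactly induced from compact subgroups, and \eqref{eq:shapiro} applies.

Otherwise $\Pi_\rho$ embeds in $\Pi=\boxtimes_iI_{E_i}(\alpha_i,\beta_i)$, where $|\alpha_i/\beta_i|=|\cdot|_{E_i}^{2r_i}$ with $r_i\ge0$. By left exactness it suffices to treat $\Pi$, which is the space of sections of an equivariant line bundle on $\PP^1(A)$. Put $m_i=[E_i:F](r_i+\frac12)$. At a point whose coordinates all lie in $\{0,\infty\}$, the element $\diag(a,1)$ acts on the fibre with absolute value $|a|^{\sum\pm m_i}$, the sign being $+$ for the coordinates equal to $\infty$. Since $\sum m_i\ge\frac32$, the closed orbit $\PP^1(F)$ contributes nothing to $H_1$.

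If $A$ is a field, the complement of the closed orbit is a single free orbit. It is a single orbit because $1,u,v,uv$ are linearly dependent for $u,v\in A\smallsetminus F$, and it is free because $1,u,u^2$ are independent. So $H_1(\Pi)=0$.

Otherwise write $A=A_0\times F$ with $A_0=F\oplus F\theta$. If $A=F^3$, order the factors so that $m_3$ is the largest. The open set $H\cdot(A_0\times\{\infty\})$ is isomorphic to $H\times^TF\theta$. Its contribution to $H_1$ is the space of compactly supported $T$-invariant sections on the line $F\theta$. This is zero, since the line has no non-empty compact open $T$-stable subset.

The complement of this open set consists of the closed orbit and, if $A=F^3$, the orbits of $(0,\infty,\infty)$ and $(\infty,0,\infty)$. These two points have stabiliser $T$, which acts non-trivially on the fibres because $m_3\pm(m_1-m_2)>0$. So again $H_1(\Pi)=0$.
\end{proof}

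\subsection{Positive characteristic}

In characteristic 0, the remaining assertions of Theorem \ref{thm:whittaker} are the Main Theorem of \cite{Loe21}. So suppose that $F$ has characteristic $p$.

Choose $p$-adic fields $F_j$ with isomorphisms $\cO/\varpi^j\cong\cO_{F_j}/\varpi_j^j$ matching the uniformisers. For each factor $E$ of $A$, the ring $\cO_E$ is defined over $\cO$ by a polynomial which is either Eisenstein or irreducible modulo $\varpi$. Lifting these polynomials gives cubic \'etale algebras $A_j$ over $F_j$, with $\cO_A/\varpi^j\cong\cO_{A_j}/\varpi_j^j$. In this subsection a subscript $j$ always denotes the corresponding object over $F_j$, and $j$ is sufficiently large.

We write $a_j\to a$ if, after multiplication by a fixed power of the uniformiser, these elements are integral and agree to a precision tending to infinity. We use the same notation for matrices and quaternions. To identify $D\otimes E$ with $\Mat_2(E)$, or with the standard cyclic algebra over $E$, one only has to write a unit as a norm from an unramified quadratic algebra. By Hensel's lemma this can be done compatibly with convergence.

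We use three known results, for each factor $E$ of $A$ and for $E=F$.
\begin{enumerate}[(C1)]
\item \cite{Kaz86,Bad02} Let $\Gamma$ be $\GL_2(E)$ or its non-split inner form, and let $U$ be a principal congruence subgroup. The Hecke algebras of $(\Gamma,U)$ and $(\Gamma_j,U_j)$ are isomorphic. If $g_j\to g$, the isomorphism eventually matches $e_Uge_U$ with $e_{U_j}g_je_{U_j}$. So an irreducible $\pi$ with $\pi^U\ne0$ has an irreducible transfer $\pi_j$.
\item \cite[\S3]{Del84} A finite Galois extension $L/E$ determines Galois extensions $L_j/E_j$ approximating it in the same sense. Their Galois groups are identified with $\Gal(L/E)$, in such a way that $a_j\to a$ implies $\gamma a_j\to\gamma a$. This gives a transfer $\phi\mapsto\phi_j$ of Weil--Deligne representations. It preserves slopes, is compatible with class field theory, and satisfies $\vep(\phi_j)=\vep(\phi)$ if $\det\phi=1$.
\item \cite[Theorem 1.3]{ABPS16} These two transfers correspond under the local Langlands correspondence.
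\end{enumerate}

\begin{lemma}\label{lem:sign}
We have $\sgn(\rho_j)=\sgn(\rho)$ for large $j$.
\end{lemma}

\begin{proof}
We first check that the identifications in (C2) respect the inclusion of the Weil group of $E$ in that of $F$. Let $L=F(\theta)$ be finite Galois over $F$, and put $\tilde L=LE$. Choose $\theta_j\to\theta$ in $L_j$. Its minimal polynomial $P_j$ converges to that of $\theta$. By Hensel's lemma, $P_j$ has a root $\theta_j'\in\tilde L_j$ with $\theta'_j\to\theta$. This gives an embedding $L_j\to\tilde L_j$ respecting convergence. For $\gamma\in\Gal(\tilde L/E)$, the element $\gamma\theta'_j$ and the image of $\gamma\theta_j$ are roots of $P_j$ with the same limit, so they are equal. Thus the restriction map $\Gal(\tilde L/E)\to\Gal(L/F)$ agrees with its counterpart over $F_j$.

If $A$ is separable, it follows that $\As(\rho_j)$ and $\omega_{A_j}$ are the transfers of $\As(\rho)$ and $\omega_A$. The lemma then follows from (C2).

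Now let $E=F^{1/p}$ be a factor of $A$. Let $\phi$ be the component of $\rho$ at $E$, viewed as a Weil--Deligne representation of $F$. If $p=2$, let $\phi'$ be the other component. By the first paragraph, the component of $\rho_j$ at $E_j$ is the restriction of $\phi_j$. Its tensor induction is therefore $\phi_j^{\otimes p}$, with the Weil group also permuting the factors. Write $\triv\oplus\sigma_j$ for the permutation representation of $E_j/F_j$. Decomposing under the symmetric group gives
\[ \As(\rho_j)=\lambda_j\oplus(\mu_j\otimes\sigma_j),\qquad (\lambda,\mu)=\begin{cases}(\Sym^2\phi\otimes\phi',\ \det\phi\otimes\phi')&\text{if }p=2,\\ (\Sym^3\phi,\ \det\phi\otimes\phi)&\text{if }p=3.\end{cases} \]
The condition on the central character says that the two-dimensional representation $\mu$ has trivial determinant.

The representation $\sigma_j$ is irreducible or a sum of two inverse characters, so it has a single slope. This slope tends to infinity, because the discriminant of the polynomial defining $E_j$ tends to 0. By \cite[Th\'eor\`eme 4.6]{DH81}, once it exceeds twice every slope of $\mu_j$, we have $\vep(\mu_j\otimes\sigma_j)=\vep(\sigma_j)^2\det\mu_j(\gamma)$ for some $\gamma\in F_j^\times$. As $\sigma_j$ is self-dual, this equals $\det\sigma_j(-1)=\omega_{A_j}(-1)$. Hence $\sgn(\rho_j)=\vep(\lambda_j)=\vep(\lambda)=\sgn(\rho)$.
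\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:whittaker}]
Let $\tau$ be an irreducible representation of $G$ with $\tau^{U_n}\ne0$. Its transfer $\tau_j$ is trivial on $F_j^\times$, and Theorem \ref{thm:level} applies to $\tau$ and to all the $\tau_j$ with the same $n$. It expresses $h_0-h_1$ as a difference of two dimensions. The first is that of the vectors fixed by $KU_n$. The second is that of the vectors fixed by $\Iw\cdot J_{2n-1}$ on which $w=-1$. Each is the trace of a finite linear combination of operators $e_Uge_U$, for a fixed small $U$. So (C1) shows that $h_0-h_1$ takes the same value on $\tau$ and $\tau_j$.

In the same way, Proposition \ref{prop:levelD} and (C1) show that the transfer of an irreducible representation of $G'$ preserves the dimension of the $H'$-invariants.

By (C3), the constituents of $\Pi_\rho$ and $\Pi'_\rho$ transfer to those of $\Pi_{\rho_j}$ and $\Pi'_{\rho_j}$. Since $h_1$ vanishes on both $\Pi_\rho$ and $\Pi_{\rho_j}$, the multiplicities for $\rho$ equal those for $\rho_j$. We conclude by Lemma \ref{lem:sign} and the theorem in characteristic 0.
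\end{proof}

\section{The module of periods}\label{sect:module}

We now deduce part (i) of the Main Theorem from the following proposition. It is proved for the three kinds of algebra in \S\S\ref{sect:split}--\ref{sect:cubic}.

Call an exceptional representation \emph{regular} if no other exceptional representation has the same cuspidal support. By inspection of the list, the non-regular ones are the twists and permutations of $\triv\boxtimes\triv\boxtimes\St$.

\begin{proposition}\label{prop:key}\leavevmode
\begin{enumerate}[(a)]
\item For irreducible $\tau$, we have $h_1(\tau)=1$ if $\tau$ is exceptional, and $h_1(\tau)=0$ otherwise.
\item The set $\cZ$ is closed of pure codimension 2, or empty. The supports of the regular exceptional representations are dense in it.
\item If $\tau$ is regular exceptional, there are exact sequences $0\to\tau_\nu\to N_\nu\to\tau\to0$ for $\nu=1,2$, with $\tau_1\not\cong\tau_2$ irreducible, such that both maps $H_1(N_\nu)\to H_1(\tau)$ are zero.
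\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the Main Theorem, part (i)]
Fix a component of $G$.

\emph{Step 1: a resolution.} Choose $n$ so that every object of the component is generated by its $U_n$-fixed vectors. The two terms of the complex in Theorem \ref{thm:level} are exact functors of $\Pi$ which commute with direct sums. By the Eilenberg--Watts theorem, the complex therefore has the form
\[ (P_1\otimes_RM(\Pi))^W\longrightarrow(P_0\otimes_RM(\Pi))^W \]
for a map $P_1\to P_0$ of flat equivariant $R$-modules. These modules are the values of the two functors on the progenerator corresponding to $R\rtimes W$. The $U_n$-invariants of a finitely generated representation are finite over the Bernstein centre $R^W$ \cite{Ber84}. So $P_0$ and $P_1$ are finitely generated, and hence projective.

Suppose that $\tau$ lies over $x$ and corresponds to the character $\kappa$ of $W_x$. Then its complex is the $\kappa$-eigenspace of the fibre of $P_1\to P_0$ at $x$. By Proposition \ref{prop:key}(a), the dimension of the kernel of this fibre is the number of exceptional representations over $x$. In particular $P_1\to P_0$ is injective. Let $\cS$ be its cokernel. Then
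\[ H_i(\Pi)=\Tor_i^R(\cS,M(\Pi))^W, \]
and $\cS$ is locally free exactly on $\cX\smallsetminus\cZ$. It remains to show that $\cS\cong\fa_\cY\fa_\cZ$ equivariantly.

\emph{Step 2: the rank.} The ring $R$ is a regular domain, and $\cS$ has projective dimension at most 1. By the Auslander--Buchsbaum formula, its associated primes have height at most 1. But $\cS$ is free at such primes, since $\cZ$ has codimension 2. So $\cS$ is torsion-free.

Theorem \ref{thm:whittaker}, applied to the generic representation over $x$, gives
\begin{equation}\label{eq:fibre}
\dim(\cS/\fm_x\cS)^{W_x}=\tfrac12(1+\sgn(x)).
\end{equation}
Taking $x$ general shows that $\cS$ has rank 0 or 1. If the rank is 0, then $\cS=0$, and $\cY=\cX$ by \eqref{eq:fibre}; so we are done. Otherwise the double dual $\cL$ of $\cS$ is an equivariant invertible module. We then have $\cS=\fb\cL$, for a $W$-stable ideal $\fb$ whose zero set is $\cZ$.

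\emph{Step 3: $\cL\cong\fa_\cY$.} On each connected component of the divisor fixed by a reflection in $W$, that reflection acts on the fibres of $\cL$ by a constant sign. Every stabiliser $W_x$ is generated by reflections. So \eqref{eq:fibre} shows that, away from $\cZ$, the locus $\sgn(x)=-1$ is the union of the components on which this sign is $-1$. This union is therefore $\cY$.

It follows that all stabilisers act trivially on the fibres of $\cL\otimes\fa_\cY^{-1}$. This line bundle thus descends to $\cX/W$, which has trivial Picard group. Hence $\cL\cong\fa_\cY$ equivariantly.

\emph{Step 4: $\fb=\fa_\cZ$.} The module $R/\fb$ has projective dimension at most 2, so it has no embedded primes. By Proposition \ref{prop:key}(b), it suffices to show that $R/\fb$ is regular at the support $x$ of any regular exceptional $\tau$.

At such a point $\Tor_1^R(\fb,R/\fm_x)$ has dimension 1. Since $\fb$ has rank 1, its localisation at $x$ is generated by two elements. They form a regular sequence, as $\fb$ has height 2. The Koszul complex then gives an isomorphism
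\begin{equation}\label{eq:koszul}
\Tor_1^R(\cS,M)_x\cong\{m\in M_x:\fb m=0\},
\end{equation}
natural in the $R$-module $M$.

Take $N_\nu$ as in Proposition \ref{prop:key}(c). These extensions are non-split, so $\tau_1$ and $\tau_2$ lie over $x$. If $\fb$ killed $M(N_\nu)$, then $H_1(N_\nu)\to H_1(\tau)$ would be surjective by \eqref{eq:koszul}, which is false. So the $W_x$-equivariant map
\[ \fb\longrightarrow\fm_x/\fm_x^2\longrightarrow\Hom_\CC\big(M(\tau)_x,M(\tau_\nu)_x\big) \]
given by the action on $M(N_\nu)$ is non-zero for $\nu=1,2$. The two targets are distinct characters of $W_x$. Hence the image of $\fb$ in $\fm_x/\fm_x^2$ has dimension 2, and $R/\fb$ is regular at $x$. This proves the assertion for $G$.

For $G'$, the functor of $H'$-coinvariants is exact. By Proposition \ref{prop:levelD} it is given by a finitely generated projective module $\cS$. Steps 2 and 3 now apply, with $\cZ$ empty and the sign in \eqref{eq:fibre} reversed.
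\end{proof}

In proving Proposition \ref{prop:key}(a) we need only consider non-generic $\tau$, by Theorem \ref{thm:whittaker}. For (c), note that a self-extension $N$ of an exceptional $\tau$ has the required property as soon as $h_1(N)=1$, by left exactness.

\section{Split triple products}\label{sect:split}

\begin{proof}[Proof of Proposition \ref{prop:key} for $A=F^3$]
After twisting and permuting, a non-generic irreducible representation has the form $\tau=\triv\boxtimes\pi\boxtimes\sigma^\vee$. The dual of $H_1(\tau)$ is $\Ext^1(\pi,\sigma)$, computed among representations of $\GL_2(F)$ with a fixed central character.

We read this group off from \S\ref{sect:components}. Fixing the central character cuts $\cX_F$ down to a reduced finite set in the supercuspidal case, and to a smooth curve otherwise. At a fixed point of $s$, the tangent line to this curve is the sign character. So the Ext group has dimension 1 if $\pi=\sigma$ is an irreducible principal series, or if $\{\pi,\sigma\}=\{\chi,\chi\otimes\St\}$. It is zero otherwise. This proves (a).

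Up to permutation, $\cZ$ consists of the cuspidal supports of the representations $\chi\boxtimes\pi\boxtimes\chi^{-1}\pi^\vee$, where $\chi$ is a character and $\pi$ is any principal series. These form closed families of dimension 3 in a variety $\cX$ of dimension 5, and $\pi$ is irreducible on a dense subset. This proves (b).

For (c), let $\tau=\triv\boxtimes\pi\boxtimes\pi^\vee$. Let $\tilde\pi$ be the non-split self-extension of $\pi$ which has a central character. Take
\[ N_1=\Sigma\boxtimes\pi\boxtimes\pi^\vee,\qquad N_2=\triv\boxtimes\tilde\pi\boxtimes\pi^\vee. \]
The first is of Whittaker type, so $H_1(N_1)=0$. For the second, $h_0(\tau)=h_1(\tau)=1$, so additivity gives $h_1(N_2)=h_0(N_2)=\dim\Hom(\tilde\pi,\pi)=1$.
\end{proof}

\section{Quadratic fields}

Let $A=E\times F$ with $E$ a field. Write $u^c=\tr_{E/F}(u)-u$ for $u\in E$; this is the identity map if $E$ is inseparable. The group $H$ has two orbits on $\PP^1(E)$. The open orbit is dense, and its stabiliser is the compact group $Q=E^\times/F^\times$. So for $\alpha\beta$ trivial on $F^\times$ there is an exact sequence
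\begin{equation}\label{eq:mackey}
0\longrightarrow\cInd_Q^H(\alpha\beta^c)\longrightarrow I_E(\alpha,\beta)\longrightarrow\cInd_B^H(\alpha\delta_B)\longrightarrow0.
\end{equation}
In the last term, $\alpha$ denotes the character $\diag(a,1)\mapsto\alpha(a)$ of $T$.

\begin{proof}[Proof of Proposition \ref{prop:key} for $A=E\times F$]
After twisting, a non-generic irreducible representation is either $\triv\boxtimes\sigma$, or $\pi\boxtimes\triv$ with $\pi$ generic. In the first case (a) follows from \eqref{eq:steinberg}. In the second case, if $\pi$ is supercuspidal then $H_1=0$ by the argument used for supercuspidal factors in \S\ref{sect:whittaker}.

Otherwise $\pi$ embeds in some $I_E(\alpha,\beta)$. By \eqref{eq:shapiro} and \eqref{eq:mackey}, $H_1(\pi)=0$ unless $\alpha$ and $\beta$ are trivial on $F^\times$. Suppose that they are. Then they are unitary, so $\pi=I_E(\alpha,\beta)$; and $\beta^c=\beta^{-1}$. If $\alpha\ne\beta$, the first term of \eqref{eq:mackey} has no homology, and $h_1(\pi)=1$.

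If $\alpha=\beta$, evaluation at a point of the open orbit is a $Q$-invariant functional on $\pi$. But $\St$ has no such functional, because $Q$ acts transitively on $\PP^1(F)$. So the image of any $H$-map $\St\to\pi$ vanishes on the open orbit, and is therefore zero. By \eqref{eq:steinberg}, $h_1(\pi)=0$. This proves (a).

If $\cZ$ is non-empty, then $\dim\cX=3$. A component contains only finitely many exceptional representations up to unramified twist, so $\cZ$ is a finite union of closed one-dimensional orbits under twisting. This proves (b).

For (c), first let $\tau=\triv\boxtimes\St$. Take $N_1=\Sigma_E\boxtimes\St$ and $N_2=\triv\boxtimes\Sigma^\vee$. Then $H_1(N_1)=0$ since $N_1$ is of Whittaker type, and $H_1(N_2)=\Hom_H(\St,\Sigma^\vee)=0$.

Next let $\tau=I_E(\alpha,\beta)\boxtimes\triv$. Let $\lambda=1+t\operatorname{val}_E$, a character of $E^\times$ with values in $\CC[t]/(t^2)$. Take
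\[ N_1=I_E(\alpha,\beta)\boxtimes\Sigma,\qquad N_2=I_E(\alpha\lambda,\beta\lambda^{-1})\boxtimes\triv. \]
Again $N_1$ is of Whittaker type. In the sequence \eqref{eq:mackey} for $N_2$, the first term has no homology, and $\lambda$ is non-trivial on $T$. So \eqref{eq:shapiro} gives $h_1(N_2)=1$.
\end{proof}

\section{Cubic fields}\label{sect:cubic}

If $A$ is a field, a non-generic irreducible representation is one-dimensional, so its $H_1$ vanishes by \eqref{eq:steinberg}. This gives Proposition \ref{prop:key}(a), and (b) and (c) are vacuous. The Main Theorem is now proved in all cases.

Since $\cZ$ is empty here, $\Hom_H(-,\triv)$ is exact on all smooth representations of $G$. In particular, the term $h_1(\Pi)$ in part (ii) of the Main Theorem is always zero.

\section{An application to multiplicity formulae}\label{sect:application}

We now evaluate $h_1(\Pi)$ for $\Pi$ of finite length when $A$ is not a field. Such a representation is a direct sum of pieces with a single cuspidal support, and only supports in $\cZ$ contribute. The next two propositions cover all such supports, up to twist.

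\subsection{Regular supports}

\begin{proposition}\label{prop:regular}
Let $\Pi$ be a finite-length representation whose constituents all have the same cuspidal support as a regular exceptional representation $\tau$. Let $\Pi^\circ\subset\Pi$ correspond to the submodule of $M(\Pi)$ killed by $\fa_\cZ$. Then $h_1(\Pi)$ is the multiplicity of $\tau$ as a constituent of $\Pi^\circ$. In particular:
\begin{enumerate}[(i)]
\item If $A=E\times F$ and $\Pi$ has a central character, then $h_1(\Pi)=\dim\Hom_G(\tau,\Pi)$.
\item Suppose that $\tau=\triv\boxtimes\pi\boxtimes\pi^\vee$ and $\Pi=\pi_1\boxtimes\pi_2\boxtimes\pi_3$, where $\pi_i$ is indecomposable of length $l_i$ and has a central character. Then $h_1(\Pi)=\min(l_2,l_3)$ if $\pi_1$ has socle $\triv$, and $h_1(\Pi)=0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:koszul}, $H_1(\Pi)=H_1(\Pi^\circ)$, and $H_1$ is exact on the subquotients of $\Pi^\circ$. This gives the first assertion.

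The set $\cZ$ is stable under unramified twisting, and twisting by $\chi$ multiplies the central character by $\chi^2$. So $\cZ$ meets the locus of a fixed central character transversally. In (i) the intersection is a reduced finite set, so $\Pi^\circ$ is the socle of $\Pi$.

In (ii), for suitable local parameters $u_i$ on the three factors, the intersection is defined by $u_1=u_2-u_3=0$. The localisation of $M(\Pi)$ is $\CC[u_1,u_2,u_3]/(u_1^{l_1},u_2^{l_2},u_3^{l_3})$. So $\Pi^\circ$ has length $\min(l_2,l_3)$, and its constituents have the socle of $\pi_1$ as their first factor.
\end{proof}

\subsection{The support of the trivial representation}

Let $A=F^3$, and let $\Pi$ be a finite-length representation whose constituents are products of copies of $\triv$ and $\St$. Put $x_i=(z_i-z'_i)/(z_i+z'_i)$, which acts nilpotently on $M=M(\Pi)$. For $S\subset\{1,2,3\}$, let $M_S$ be the subspace on which $s_i=1$ for $i\in S$ and $s_i=-1$ for $i\notin S$. Below, $\{i,j,k\}=\{1,2,3\}$.

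\begin{proposition}\label{prop:singular}
The space $H_1(\Pi)$ is isomorphic to the space of triples $(m_1,m_2,m_3)$, with $m_i\in M_{\{i\}}$, such that
\begin{equation}\label{eq:relations}
x_1m_1+x_2m_2+x_3m_3=0,\qquad x_im_j+x_jm_i=0\quad(i\ne j).
\end{equation}
\end{proposition}

\begin{proof}
The sign is $+1$ whenever one factor is an irreducible principal series, so $\cY$ is empty. Near the support of $\Pi$, the $x_i$ and the central character are local coordinates on $\cX$. In these coordinates $\cZ$ is the union of the six subvarieties $x_k=0$, $x_i=\pm x_j$. The maximal minors of
\[ \begin{pmatrix}x_1&0&x_3&x_2\\ x_2&x_3&0&x_1\\ x_3&x_2&x_1&0\end{pmatrix} \]
are, up to sign, $2x_1x_2x_3$ and the three cubics $x_i(x_i^2-x_j^2-x_k^2)$. They define a generically reduced scheme with underlying set $\cZ$.

By the Hilbert--Burch theorem, this scheme has no embedded components, and the matrix gives a free resolution of its ideal. So that ideal is $\fa_\cZ$. The $i$-th row is a syzygy which transforms under $W$ like $x_jx_k$. Tensoring with $M$ and taking $W$-invariants gives the result.
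\end{proof}

An indecomposable finite-length representation of $\PGL_2(F)$ with constituents among $\triv$ and $\St$ corresponds to a module $\CC[x]/(x^l)$, with one of two actions of $s$. So it is determined by its length and its socle.

\begin{theorem}
Let $\pi_1,\pi_2,\pi_3$ be such representations. Suppose that $\pi_i$ has $a_i$ constituents $\triv$ and $b_i$ constituents $\St$, and put $l_i=a_i+b_i$. Then
\[ \dim\Hom_H(\pi_1\otimes\pi_2\otimes\pi_3,\triv)=b_1b_2b_3-\prod_{i=1}^3(b_i-a_i)+\delta, \]
where $\delta$ is given, after reordering the factors, by the following table.
\[
\begin{array}{c|c|c}
\text{socles}&\text{ordering}&\delta\\ \hline
\St,\ \St,\ \St&&0\\
\St,\ \St,\ \triv&&\min(a_1,a_2)\\
\St,\ \triv,\ \triv&a_2\le a_3&\min(a_1,a_2-1)+\min(b_1,a_3)\\
\triv,\ \triv,\ \triv&l_1\le l_2\le l_3&l_1+b_2-1
\end{array}
\]
\end{theorem}

\begin{proof}
We have $[\pi_i]=a_i[\Sigma]+(b_i-a_i)[\St]$. Among products of $\Sigma$ and $\St$, only $\St\boxtimes\St\boxtimes\St$ has sign $-1$. So by the Main Theorem we must show that $h_1(\pi_1\boxtimes\pi_2\boxtimes\pi_3)=\delta$.

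Grade $\CC[x_1,x_2,x_3]$ by the group of subsets of $\{1,2,3\}$ under symmetric difference, with $x_i$ in degree $\{i\}$. Let $\cE$ be the graded module with generators $y_i$ of degree $\{i\}$, subject to the relations \eqref{eq:relations}. By Proposition \ref{prop:singular}, $H_1$ is the space of graded maps $\cE\to M$. Now $M$ is the dual of $\CC[x_1,x_2,x_3]/(x_1^{l_1},x_2^{l_2},x_3^{l_3})$, with its socle placed in degree $S=\{i:\pi_i\text{ has socle }\St\}$. Hence
\[ h_1=\dim\cE_S/\cE'_S,\qquad\text{where }\cE'=\sum_ix_i^{l_i}\cE. \]
Put $t_i=x_i^2$. Multiplying the generators and relations by square-free monomials gives a presentation of each $\cE_S$ over $\CC[t_1,t_2,t_3]$, with three generators and four relations.

If $S=\{1,2,3\}$, the generators $x_jx_ky_i$ have pairwise sums zero. So $\cE_S=0$.

If $S=\{1,2\}$, then $\cE_S=\CC[t_1]\cdot x_2y_1$, with $t_2=t_1$ and $t_3=0$. The submodule $\cE'_S$ corresponds to the ideal $(t_1^{a_1},t_1^{a_2})$. This gives the second row.

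If $S=\{1\}$, then $\cE_S=\CC[t_2,t_3]/(t_2t_3)\cdot y_1$, with $t_1=t_2+t_3$. The submodule $\cE'_S$ corresponds to the ideal $(t_2^{a_2},t_3^{a_3},t_2^{b_1},t_3^{b_1})$ if $l_1$ is odd, and to $(t_2^{a_2},t_3^{a_3},t_2^{b_1}+t_3^{b_1})$ if $l_1$ is even. The quotient has dimension $\min(a_2,b_1)+\min(a_3,b_1)-1$, increased by 1 if $l_1$ is even and $b_1<a_2$. This gives the third row.

If $S=\varnothing$, then $\cE_S$ is isomorphic to
\[ \{(p_1,p_2,p_3)\in\CC[t]^3:p_1(0)+p_2(0)+p_3(0)=0\}, \]
where $t_i$ kills the $i$-th coordinate and multiplies the others by $t$. The isomorphism sends $x_1y_1$, $x_2y_2$, $x_3y_3$ to $(0,1,-1)$, $(-1,0,1)$, $(1,-1,0)$. This map respects the relations and is surjective. It is injective because the $t_i$ carry $\cE_\varnothing$ into $\sum x_ix_j\cE_{\{i,j\}}$, which has dimension at most 3 in each degree.

Consider the space $\CC^3$ of coefficients of $t^r$. The submodule $x_i^{l_i}\cE$ contributes the plane $p_i=0$ if $l_i\le2r$. It contributes the line $p_i=p_j+p_k=0$ if $l_i=2r+1$, and nothing otherwise. So the dimension of the quotient of $\CC^3$ is the number of the inequalities $2r+1<l_1$, $2r+1\le l_1$ and $2r+1<l_2$ which hold. We sum over $r\ge0$, and subtract 1 for the condition on constant terms. The result is $l_1+\lfloor l_2/2\rfloor-1=l_1+b_2-1$, which is the last row.
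\end{proof}

\begin{remark}
Taking $a_i=b_i=1$ gives the products of the two reducible principal series $\Sigma$ and $\Sigma^\vee=C^\infty(\PP^1(F))$. With 0, 1, 2 or 3 factors equal to $\Sigma^\vee$, the space of invariant trilinear forms has dimension 1, 2, 2 or 3 respectively. The first of these is the case treated by Harris and Scholl.
\end{remark}

\end{document}
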